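\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Open sets of hyperbolic forms with a definite determinantal power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: hyperbolic polynomial, determinantal representation, Ulrich bundle.\\
AMS Classification: 14M12, 14P99, 15A22, 90C22.\\

{\bf Abstract:}

For every degree and every number of variables, we construct a nonempty open set of real forms, a fixed power of which is the determinant of a definite linear pencil of real symmetric matrices. This is a positive definite counterpart of the theorem of Backelin and Herzog \cite{BH} on linear matrix factorizations. It yields positive Ulrich bundles on open sets of smooth hyperbolic hypersurfaces of every degree and dimension, and it extends to Chow forms of complete intersections.

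\section*{Introduction}

A real form $h$ of degree $d$ in $n$ variables is called {\it hyperbolic} with respect to $e \in \R^n$ when $h(e)>0$ and, for every $x \in \R^n$, the polynomial $s \mapsto h(se-x)$ has only real roots. We say that a form with $h(e)>0$ has a {\it definite determinantal power} when $h^r=\det (x_1L_1+\dots+x_nL_n)$ for some $r \geq 1$ and some real symmetric matrices $L_i$ with $\sum e_iL_i$ positive definite. Such a form is hyperbolic. Its zero set is the characteristic variety of a symmetric hyperbolic system of first order, and its hyperbolicity cone is defined by a linear matrix inequality.

Every hyperbolic form has a definite determinantal power when $n \leq 3$, by the theorem of Helton and Vinnikov \cite{HV}, when $d \leq 2$, see \cite{NT}, and when $(n,d)=(4,3)$, see \cite{BK}. Br\"and\'en \cite{Br} found the first hyperbolic form which has none. Such forms are now known to exist for $n \geq 4$, $d \geq 4$ and for $n \geq 6$, $d \geq 3$, see \cite{Sau,BKSSS}, and they fill open sets, see Remark \ref{remhyp}. Recent progress concerns the weaker property where the determinant may contain an extra factor. In this way, Netzer \cite{Net} obtains linear matrix inequalities for the cones of all hyperbolic cubics in five variables, and Kummer and Netzer \cite{KN} for those of all strictly hyperbolic forms, while a cone with no such description appears in \cite{OAI}.

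These results leave open whether having a definite determinantal power is an exceptional property, that is, whether the forms which have it make a set of measure zero. For any fixed $r$ this is so once $n \geq 4$ and $d$ is large, or $d \geq 3$ and $n$ is large, by a count of parameters, compare \cite{Br,NT}. In the other direction, a general form is a linear Pfaffian when $n=4$, $d \leq 15$ and when $n=5$, $d \leq 5$, see \cite{Bea}. Since the determinant of quaternionic Hermitian matrices is a real form of the Pfaffian, this gives open sets of forms with a definite determinantal power in these finitely many cases. I know of no other published open set with $n \geq 4$ and $d \geq 3$. We settle the question here for all $n$ and $d$: the forms with a definite determinantal power always have nonempty interior, see Theorem \ref{theomain}. This interior contains every strictly hyperbolic form which is invariant under the orthogonal group of $e^\perp$, and its closure contains every product of linear forms positive at $e$. The exponent $r$ is explicit and depends only on $n$ and $d$.

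Without the requirement of definiteness, every form has a determinantal power, by Backelin and Herzog \cite{BH}, see also \cite{Chi,HUB}. One writes a form $g$ as a sum of simple terms and adds them one at a time, using tensor products with clock and shift matrices, until a linear pencil $Z$ with $Z^d=gI$ is reached. These pencils are of no use for definite representations, since a Hermitian matrix with a scalar power has at most two eigenvalues. We keep the scheme of successive additions, but solve the equations
$$Z^*Z=qI, \qquad Z^d+(Z^*)^d=gI,$$
where $q$ is a positive definite quadratic form, see Theorem \ref{theoroot}. They are solved in two variables in \S \ref{secttwo}. The main step is to add two solutions. This is done in \S \ref{sectadd} with the help of a unitary version of Chambers' formula \cite{Cha} for an electron on a square lattice in a magnetic field.

\tableofcontents

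\section{Preliminaries}

We fix integers $n \geq 2$ and $d \geq 3$. Points of $\R^n$ are written $x=(x_1,\dots,x_n)=(t,y)$ with $t=x_1$ and $y \in \R^{n-1}$, and $e=(1,0,\dots,0)$. Vectors carry the Euclidean norm and matrices the operator norm. We set $\omega=\exp(2i\pi/d)$. On $\C^d$, with its standard basis $(f_j)_{j \in \Z/d\Z}$, let $U$ and $T$ be the unitary operators given by $Uf_j=f_{j+1}$ and $Tf_j=\omega^jf_j$. They satisfy $TU=\omega UT$, and the eigenvalues of each of $U^{\pm 1}$, $T^{\pm 1}$ are the $d$ roots of unity of order dividing $d$.

\subsection{Hyperbolic forms}
\label{subsecthyp}

Let $\F_{n,d}$ be the space of real forms of degree $d$ on $\R^n$. A hyperbolic form $h$ is {\it strictly hyperbolic} when the roots of $s \mapsto h(se-x)$ are simple for every $x \notin \R e$. These forms make an open subset of $\F_{n,d}$, dense among hyperbolic forms \cite{Nuij}. A {\it pencil} of size $N$ on a real vector space is an $\R$-linear map from this space to $M_N(\C)$. We denote by $\D^r_{n,d}$ the set of $h \in \F_{n,d}$ such that $h(e)>0$ and $h^r=\det L$ for some real symmetric pencil $L$ with $L(e)$ positive definite. This set is stable under multiplication by positive scalars and under linear changes of variables which fix $e$.\\

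{\bf Examples:}

1) Let $\ell=(\ell_1,\dots,\ell_d)$ be linear forms and $q$ a quadratic form on $\R^n$. The associated {\it cycle form} is
$$\mu_{\ell,q}=\sum_{\cal M} (-q)^{\# {\cal M}} \prod_{j \text{ not covered by } {\cal M}} \ell_j \ \in \F_{n,d},$$
where ${\cal M}$ runs over the sets of pairwise disjoint edges of the cycle with vertex set $\Z/d\Z$.

2) A {\it round form} is a form $t^\delta \prod_{j=1}^{p}(t^2-c_j|y|^2)$, where $\delta \in \{0,1\}$, $\delta+2p=d$ and the $c_j$ are distinct positive numbers. Up to a positive factor, these are the strictly hyperbolic forms invariant under the orthogonal group of $e^\perp$.

\begin{lemma}
\label{lemmacycle}
Let $x \in \R^n$ and $z \in \C$ satisfy $|z|^2=q(x)$. Then
$$\det \big( \diag(\ell_1(x),\dots,\ell_d(x))-zU-\bar z U^{-1} \big)=\mu_{\ell,q}(x)-z^d-\bar z^d.$$
\end{lemma}

{\bf Proof:}

A permutation contributes to this determinant only if it moves each element of $\Z/d\Z$ by $0$ or $\pm 1$. It is then either a product of disjoint transpositions of neighbours or one of the two rotations. Each transposition contributes a factor $-|z|^2$. The rotations have sign $(-1)^{d-1}$, so they contribute $-z^d$ and $-\bar z^d$. $\square$\\

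The next statement is the theorem of Helton and Vinnikov \cite{HV}, in the homogeneous form of \cite{LPR}. We use it only for round forms.

\begin{theo}
\label{theoHV}
Let $p(\tau,a,b)$ be a real form of degree $d$, hyperbolic with respect to $(1,0,0)$, with $p(1,0,0)=1$. There exist real symmetric $d \times d$ matrices $A_1,A_2$ such that $p=\det(\tau I-aA_1-bA_2)$. $\square$
\end{theo}

\subsection{Normal pencils}
\label{subsectnormal}

A pencil is {\it normal} (resp. {\it Hermitian}) when all its values are normal (resp. Hermitian) matrices. Normal pencils can be substituted for complex variables, in the following way. Any pencil $M$ of size $p$ on $\R^n \times \C^k$ can be written
$$M(x,z)=M_0(x)+\sum_{j=1}^k (z_jP_j+\bar z_jP'_j), \qquad P_j,P'_j \in M_p(\C).$$
Let $Z_1,\dots,Z_k$ be normal pencils on $\R^n$ of sizes $N_1,\dots,N_k$. Let $\widehat Z_j(x)$ be the operator on $\C^{N_1} \otimes \dots \otimes \C^{N_k}$ which acts by $Z_j(x)$ on the $j^{th}$ factor and by the identity on the others. We set
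$$M[Z_1,\dots,Z_k](x)=M_0(x) \otimes I+\sum_{j=1}^k \big( P_j \otimes \widehat Z_j(x)+P'_j \otimes \widehat Z_j(x)^* \big).$$
This is a pencil of size $pN_1 \cdots N_k$ on $\R^n$. The same notation is used when $M$ does not depend on $x$.

\begin{lemma}
\label{lemmasubst}
For every $x \in \R^n$, the matrix $M[Z_1,\dots,Z_k](x)$ is unitarily equivalent to the direct sum of the matrices $M(x,z_1,\dots,z_k)$, where each $z_j$ runs over the eigenvalues of $Z_j(x)$, counted with multiplicities.
\end{lemma}

{\bf Proof:}

Choose an orthonormal eigenbasis for each $Z_j(x)$. In the tensor product of these bases, all the $\widehat Z_j(x)$ are diagonal, and their adjoints are the conjugate diagonal matrices. $\square$

\begin{lemma}
\label{lemmaclifford}
Let $q$ be a quadratic form and $a$ a linear form on $\R^n$ with $a^2 \leq q$. There exists a normal pencil $Y$ of size $2^{\lfloor n/2 \rfloor}$ such that every eigenvalue $w$ of $Y(x)$ satisfies $\re w=a(x)$ and $|w|^2=q(x)$.
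\end{lemma}

{\bf Proof:}

Write $q-a^2=b_1^2+\dots+b_n^2$ with real linear forms $b_j$. The spinor representation provides $n$ anticommuting Hermitian involutions $\gamma_j$ of size $2^{\lfloor n/2 \rfloor}$. The Hermitian pencil $\gamma=\sum b_j\gamma_j$ has square $(q-a^2)I$, and we take $Y=aI+i\gamma$. $\square$

\begin{lemma}
\label{lemmareal}
For every Hermitian pencil $H$, there exists a real symmetric pencil $L$ of twice the size such that $L(x)$ is unitarily equivalent to $H(x) \oplus \overline{H(x)}$ for all $x$. In particular, $L(x)$ and $H(x)$ have the same set of eigenvalues and $\det L=(\det H)^2$.
\end{lemma}

{\bf Proof:}

Write $H=H'+iH''$ with $H',H''$ real and take $L=\left( \begin{smallmatrix} H' & -H'' \\ H'' & H' \end{smallmatrix} \right)$. $\square$\\

Let $q$ be a positive definite quadratic form and $g$ a real form of degree $d$ on the same real vector space. A {\it normal root} of $(q,g)$ is a pencil $Z$ such that, for every $x$,
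\begin{equation}
\label{eqroot}
Z(x)^*Z(x)=q(x)I \quad \text{and} \quad Z(x)^d+(Z(x)^*)^d=g(x)I.
\end{equation}
The first relation makes $Z(x)$ a multiple of a unitary matrix. Hence $Z$ is a normal root of $(q,g)$ if and only if it is normal and every eigenvalue $z$ of $Z(x)$ satisfies $|z|^2=q(x)$ and $z^d+\bar z^d=g(x)$.

\section{Normal roots of binary forms}
\label{secttwo}

We need the spectral factorization of matrix polynomials on the real line, see \cite{Jak} or Chapter $6$ of \cite{RR}.

\begin{theo}
\label{theofact}
Let $G \in M_p(\C[s])$ be such that $G(s)$ is Hermitian positive definite for every $s \in \R$. There exists $Q \in M_p(\C[s])$ such that $G(s)=Q(s)^*Q(s)$ for $s \in \R$ and $\det Q(s) \neq 0$ for $\im s \geq 0$. $\square$
\end{theo}

The proof below adapts the argument by which Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW} obtain Hermitian determinantal representations of plane curves.

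\begin{prop}
\label{propbinary}
Let $F$ be a real form of degree $d$ on $\C=\R^2$ such that $|F(w)| \leq |w|^d$ for every $w$. Then $(|w|^2,F)$ has a normal root of size $2d$.
\end{prop}

{\bf Proof:}

For $s \in \R$, set $\rho(s)=s^2+1$ and $\varphi(s)=F(s+i)$. These are real polynomials with $|\varphi| \leq \rho^{d/2}$. The set
$$\Sigma_s=\{ z \in \C \, | \, z\bar z=\rho(s) , \ z^d+\bar z^d=\varphi(s) \}$$
consists of the points $\rho^{1/2}e^{i\alpha}$ with $2\cos(d\alpha)=\varphi/\rho^{d/2}$, so it has exactly $2d$ elements. On this set $\bar z=\rho/z$. By the Vandermonde determinant, the functions
$$\bar z^{d-1},\dots,\bar z,1,z,\dots,z^d$$
thus form a basis $(\beta_1,\dots,\beta_{2d})$ of the space of complex functions on $\Sigma_s$. Let $K(s)$ and $K'(s)$ be the matrices of multiplication by $z$ and by $\bar z$ in this basis. The relations
$$z\bar z=\rho, \qquad \bar z^d=\varphi-z^d, \qquad z^{d+1}=\varphi z-\rho \bar z^{d-1}$$
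show that their entries are polynomials in $s$. Moreover $K'K=\rho I$ and $K^d+(K')^d=\varphi I$.

Let $G(s)$ be the Gram matrix of our basis, $G_{jk}(s)=\sum_{z \in \Sigma_s} \overline{\beta_j(z)}\beta_k(z)$. It is positive definite. Each of its entries is the trace of a monomial in $K$ and $K'$, hence a polynomial in $s$. Multiplication by $\bar z$ is the adjoint of multiplication by $z$, which reads $K(s)^*G(s)=G(s)K'(s)$ for real $s$. Let $Q$ be given by Theorem \ref{theofact} and set
$$R=QKQ^{-1}, \qquad R'=QK'Q^{-1}.$$
These rational matrix functions have no pole in the closed upper half plane, and $R(s)^*=R'(s)$ for real $s$. The identity $R(s)=R'(\bar s)^*$ then holds between rational functions of $s \in \C$, so that $R$ has no pole in the lower half plane either. Hence $R$ is a polynomial. For real $s$ we have
$$R(s)^*R(s)=(s^2+1)I, \qquad R(s)^d+(R(s)^*)^d=F(s+i)I.$$
The first equality gives $\|R(s)\|=\sqrt{s^2+1}$, so that $R(s)=sR_1+R_0$ with constant matrices $R_0,R_1$. Set $M(a+ib)=aR_1+bR_0$. This pencil satisfies (\ref{eqroot}) for $(|w|^2,F)$ when $b=1$, hence everywhere by homogeneity and continuity. $\square$

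\section{Addition of normal roots}
\label{sectadd}

We now pass from normal roots of $(q,g_1)$ and $(q,g_2)$ to a normal root of $(q,8^{-d}(g_1+g_2))$. In \S \ref{subsectchambers}, the sum $u^d+\bar u^d+v^d+\bar v^d$, for $|u|=|v|$, is expressed as a binary form in a single complex number of the same modulus, which is an eigenvalue of a pencil in $(u,v)$. Proposition \ref{propbinary} is applied to this binary form in \S \ref{subsectsum}.

\subsection{A unitary Chambers formula}
\label{subsectchambers}

For $u,v \in \C$, consider the $2d \times 2d$ matrices
$$B(u,v)=\begin{pmatrix} uU & vT \\ -\bar\omega \bar v T^{-1} & \bar u U^{-1} \end{pmatrix}, \qquad C=\begin{pmatrix} I & I \\ -I & I \end{pmatrix}, \qquad W(u,v)=C^{-1}B(u,v).$$
Then $W$ is a pencil on $\C^2$. A matrix of the shape of $B$ occurs in the construction of the noncommutative spheres of Connes and Landi \cite{CL}, and $W$ is a close relative of the unitary almost Mathieu operator, see \cite{CFO}. The way in which its characteristic polynomial depends on the arguments of $u$ and $v$ is the phenomenon found by Chambers \cite{Cha}.

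\begin{prop}
\label{propchambers}
There exists a real form $\Phi$ of degree $d$ on $\C=\R^2$, with $|\Phi(\zeta)| \leq 8^d|\zeta|^d$ for all $\zeta$, which has the following property. Whenever $|u|=|v|$, we have $W(u,v)^*W(u,v)=|u|^2I$, and every eigenvalue $\zeta$ of $W(u,v)$ satisfies
$$\Phi(\zeta)=u^d+\bar u^d+v^d+\bar v^d.$$
\end{prop}

{\bf Proof:}

The diagonal blocks of $B^*B$ equal $(|u|^2+|v|^2)I$. Its upper right block is $\bar u v(U^{-1}T-\omega TU^{-1})$, which vanishes since $TU=\omega UT$. As $CC^*=2I$, we get
\begin{equation}
\label{equnitary}
B^*B=(|u|^2+|v|^2)I, \qquad W^*W=\tfrac12 (|u|^2+|v|^2)I.
\end{equation}
Introduce five independent variables and the polynomial
$$\Theta(\zeta,u,u',v,v')=\det \begin{pmatrix} uU-\zeta I & vT-\zeta I \\ \zeta I-\bar\omega v'T^{-1} & u'U^{-1}-\zeta I \end{pmatrix}.$$
It is homogeneous of degree $2d$, and $\Theta(\zeta,u,\bar u,v,\bar v)=\det(B(u,v)-\zeta C)$. Let $u^a(u')^{a'}v^b(v')^{b'}\zeta^c$ be a monomial which occurs in $\Theta$.

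Conjugating the matrix by $\diag(T,T)$ replaces $(u,u')$ by $(\omega u,\bar\omega u')$. Conjugating it by $\diag(U,U)$ replaces $(v,v')$ by $(\bar\omega v,\omega v')$. Therefore $a \equiv a'$ and $b \equiv b'$ modulo $d$. Next, the variables $u,v$ appear only in the first $d$ rows and $u',v'$ only in the last $d$ rows, while $u,v'$ appear only in the first $d$ columns and $u',v$ only in the last $d$ columns. Therefore
$$a+b \leq d, \quad a'+b' \leq d, \quad a+b' \leq d, \quad a'+b \leq d.$$
If $a \neq a'$, these conditions force $\{a,a'\}=\{0,d\}$ and $b=b'=0$. Likewise, if $b \neq b'$, they force $\{b,b'\}=\{0,d\}$ and $a=a'=0$. So the only monomials of $\Theta$ which are not monomials in $uu'$, $vv'$ and $\zeta$ are $\zeta^du^d$, $\zeta^d(u')^d$, $\zeta^dv^d$ and $\zeta^d(v')^d$.

To find their coefficients, set three of the variables $u,u',v,v'$ to zero. The four blocks then commute, and $\Theta$ becomes $\det(2\zeta^2I-\zeta X)$, where $X$ is respectively $uU$, $u'U^{-1}$, $vT$ or $\bar\omega v'T^{-1}$. If $\xi$ denotes the remaining variable, this equals $\zeta^d((2\zeta)^d-\xi^d)$ in all four cases. Hence, for some constants $c_{ab}$,
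$$\Theta=\sum_{a+b \leq d} c_{ab}(uu')^a(vv')^b\zeta^{2d-2a-2b}-\zeta^d \big( u^d+(u')^d+v^d+(v')^d \big).$$
Set $P(\zeta)=\sum_{a+b \leq d} c_{ab}\,\zeta^{d-a-b}\bar\zeta^{\,a+b}$ and $\Phi=\re P$, a real form of degree $d$ on $\C=\R^2$. Whenever $|u|=|v|=|\zeta|$, we may replace $u\bar u$ and $v\bar v$ by $\zeta\bar\zeta$ and obtain
\begin{equation}
\label{eqchambers}
\det(B(u,v)-\zeta C)=\zeta^d \big( P(\zeta)-u^d-\bar u^d-v^d-\bar v^d \big).
\end{equation}
Assume that $|u|=|v| \neq 0$, the case $u=v=0$ being trivial. By (\ref{equnitary}), an eigenvalue $\zeta$ of $W(u,v)$ has modulus $|u|$. The left hand side of (\ref{eqchambers}) vanishes at $\zeta$, so $P(\zeta)=u^d+\bar u^d+v^d+\bar v^d$, and we take real parts.

It remains to bound $\Phi$. Given $\zeta \neq 0$, apply (\ref{eqchambers}) with $u=v=|\zeta|\exp(i\pi/2d)$, so that $u^d+\bar u^d=v^d+\bar v^d=0$. Both $B(u,v)$ and $\zeta C$ have norm $\sqrt2|\zeta|$. Thus $|\zeta|^d|P(\zeta)| \leq (2\sqrt2|\zeta|)^{2d}=8^d|\zeta|^{2d}$. $\square$

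\subsection{Normal roots of sums}
\label{subsectsum}

In this paragraph, $q$ is a positive definite quadratic form on $\R^n$.

\begin{prop}
\label{propsum}
Let $g_1,g_2 \in \F_{n,d}$. If $(q,g_1)$ and $(q,g_2)$ have normal roots of sizes $N_1$ and $N_2$, then $(q,8^{-d}(g_1+g_2))$ has a normal root of size $4d^2N_1N_2$.
\end{prop}

{\bf Proof:}

Let $Z_1,Z_2$ be the given roots and $Y=W[Z_1,Z_2]$, a pencil of size $2dN_1N_2$. By Lemma \ref{lemmasubst}, $Y(x)$ is unitarily equivalent to a direct sum of matrices $W(u,v)$ with
$$|u|^2=|v|^2=q(x), \qquad u^d+\bar u^d=g_1(x), \qquad v^d+\bar v^d=g_2(x).$$
By Proposition \ref{propchambers}, $Y^*Y=qI$. So $Y$ is normal, and every eigenvalue $\zeta$ of $Y(x)$ satisfies $|\zeta|^2=q(x)$ and $\Phi(\zeta)=g_1(x)+g_2(x)$.

Proposition \ref{propbinary} provides a normal root $M$ of $(|w|^2,8^{-d}\Phi)$ of size $2d$. Set $Z=M[Y]$. Then $Z(x)$ is unitarily equivalent to the direct sum of the matrices $M(\zeta)$ over the eigenvalues $\zeta$ of $Y(x)$. Each of them satisfies $M(\zeta)^*M(\zeta)=q(x)I$ and $M(\zeta)^d+(M(\zeta)^*)^d=8^{-d}(g_1(x)+g_2(x))I$, hence so does $Z(x)$. $\square$

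\begin{cor}
\label{corsum}
Let $m$ be a power of two. For $1 \leq j \leq m$, let $a_j$ be a linear form on $\R^n$ with $a_j^2 \leq q$, and let $\lambda_j \in \R$ satisfy $|\lambda_j| \leq m^{-3d}$. Then $(q,\sum_j \lambda_ja_j^d)$ has a normal root of size $(2^{\lfloor n/2 \rfloor+3}d^3)^m/(4d^2)$.
\end{cor}

{\bf Proof:}

Write $m=2^k$, so that $m^{3d}=8^{dk}$. Let $Y_j$ be the pencil given by Lemma \ref{lemmaclifford} for $a_j$. Let $M_j$ be the normal root of $(|w|^2,8^{dk}\lambda_j(\re w)^d)$ given by Proposition \ref{propbinary}. By Lemma \ref{lemmasubst}, $M_j[Y_j]$ is a normal root of $(q,8^{dk}\lambda_ja_j^d)$ of size $N_0=2^{\lfloor n/2 \rfloor+1}d$.

Group these $2^k$ roots in pairs, apply Proposition \ref{propsum} to each pair, and repeat. After $k$ rounds, we obtain a normal root of $(q,\sum_j \lambda_ja_j^d)$. The sizes in successive rounds satisfy $4d^2N_{i+1}=(4d^2N_i)^2$, whence $4d^2N_k=(4d^2N_0)^m$. $\square$

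\section{Statement of the results}

\subsection{Statements}
\label{subsectstatements}

Let $m$ be the least power of two which is at least $\dim \F_{n,d}=\binom{n+d-1}{d}$. We set
$$\epsilon=(2n)^{-4d^2}, \qquad N=\frac{(2^{\lfloor n/2 \rfloor+3}d^3)^m}{4d^2}, \qquad r=2N.$$

\begin{theo}
\label{theomain}
For every $n \geq 2$ and $d \geq 3$, the set $\D^r_{n,d}$ has nonempty interior in $\F_{n,d}$. More precisely:

1) Let $q$ be a positive definite quadratic form and $\ell_1,\dots,\ell_d$ linear forms on $\R^n$ with $\ell_j(e)>2\sqrt{q(e)}$ for all $j$. Then $\D^r_{n,d}$ contains every $h \in \F_{n,d}$ such that $|h-\mu_{\ell,q}| \leq \epsilon\, q^{d/2}$ on $\R^n$.

2) Every round form is an interior point of $\D^r_{n,d}$.
\end{theo}

Together with the case $d \leq 2$, see \cite{NT}, this covers all degrees. In particular, no nontrivial polynomial relation among the coefficients is satisfied by all forms with a definite determinantal power. The theorem is derived from the following result.

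\begin{theo}
\label{theoroot}
Let $q$ be a positive definite quadratic form on $\R^n$ and let $g \in \F_{n,d}$ satisfy $|g| \leq \epsilon\, q^{d/2}$ on $\R^n$. Then $(q,g)$ has a normal root of size $N$. In particular, for every $g \in \F_{n,d}$, the pair $(s|x|^2,g)$ has a normal root when $s$ is large enough.
\end{theo}

The interior of $\D^r_{n,d}$ can be reached from any form by adding a large round form, or by running the backward heat flow in the direction of $e$.

\begin{cor}
\label{corflow}
1) Every product of $d$ linear forms which are positive at $e$ is a limit of interior points of $\D^r_{n,d}$.

2) Let $f \in \F_{n,d}$ satisfy $f(e)>0$, and let $h_0$ be a round form. For $s$ large enough, both $f+sh_0$ and $f_s=\exp(-s|y|^2\partial_t^2)f$ are interior points of $\D^r_{n,d}$.
\end{cor}

{\bf Proof:}

For the first part, take $q=\eta|x|^2$ in Theorem \ref{theomain} and let $\eta$ tend to zero. For the second part, $(f+sh_0)/s$ tends to $h_0$ as $s \to +\infty$, while
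$$f_s(t,y/\sqrt s)=\exp(-|y|^2\partial_t^2) \big( f(t,y/\sqrt s) \big)$$
tends to $f(e)\exp(-|y|^2\partial_t^2)t^d$. The polynomial $\exp(-\partial_t^2)t^d$ is a rescaled Hermite polynomial. Its roots are real, simple and symmetric about zero, so this limit is a positive multiple of a round form. We conclude by the invariance properties of $\D^r_{n,d}$ noted in \S \ref{subsecthyp}. $\square$

\begin{rem}
\label{remhyp}
\rm 1) Some restriction on $h$ beyond strict hyperbolicity is needed in Theorem \ref{theomain}. If $h$ has a definite determinantal power, then $\partial_uh\,\partial_vh-h\,\partial_u\partial_vh$ is a sum of squares for all $u,v$ in its hyperbolicity cone \cite{KPV}. This fails for some hyperbolic forms when $n \geq 4$, $d \geq 4$ or $n \geq 6$, $d \geq 3$, see \cite{Sau,BKSSS}. The cone of sums of squares being closed, it fails for all nearby hyperbolic forms as well. In these ranges, the hyperbolic forms with a definite determinantal power and those without one thus both have nonempty interior.

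2) The exponent has to be large. Assume that $\D^{r'}_{n,d}$ has nonempty interior. Counting parameters gives $\binom{n+d-1}{d} \leq n\binom{r'd+1}{2}$. For even $d$, the growth in $n$ is at least exponential. Indeed, take $h$ strictly hyperbolic with $h^{r'}=\det(tI-A(y))$. The difference of the spectral projectors of $A(y)$ on the upper and lower halves of its spectrum is an odd continuous map $S^{n-2} \to GL_{r'd}(\R)$. By Adams' theorem in the form given in \cite{FRS}, $n-1$ is at most the Radon--Hurwitz number of $r'd$. Hence $r'd \geq 2^{(n-3)/2}$.

3) For fixed $d$, the radius $\epsilon$ decays only polynomially in $n$. Neither $\epsilon$ nor $r$ is claimed to be optimal. I do not know whether every form with a definite determinantal power is a limit of interior points of the set of such forms.
\end{rem}

\subsection{Geometric interpretation}

Let $h \in \D^r_{n,d}$ define a smooth hypersurface $X \subset \C P^{n-1}$, and let $L$ be a pencil as in the definition of $\D^r_{n,d}$. The cokernel of $L : {\cal O}(-1)^{rd} \to {\cal O}^{rd}$ is an Ulrich bundle of rank $r$ on $X$, which is positive in the sense of \cite{KS,HK}. Smoothness being a Zariski open condition, Theorem \ref{theomain} gives such bundles on a nonempty open set of smooth real hypersurfaces of every degree $d \geq 3$ and every dimension.

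For an irreducible variety $X \subset \C P^{n-1}$ of codimension $c$, the role of $h$ is played by the Chow form. This is the equation, in Pl\"ucker coordinates, of the hypersurface of those $c$-dimensional subspaces of $\C^n$ whose projectivization meets $X$. Its determinantal representations are the Livsic-type representations of \cite{SV,KS}.

\begin{prop}
\label{propci}
Let $1 \leq c \leq n-2$ and $d_1,\dots,d_c \geq 3$, and let $e_1,\dots,e_n$ be the standard basis of $\R^n$. There is a nonempty open set of $(h_1,\dots,h_c) \in \prod_j \F_{n,d_j}$ for which $X=\{h_1=\dots=h_c=0\}$ is a smooth complete intersection with the following property. There exists a real symmetric pencil $\Delta$ on $\Lambda^c\R^n$, positive definite at $e_1 \wedge \dots \wedge e_c$, whose determinant restricts on decomposable vectors to a nonzero constant times a power of the Chow form of $X$.
\end{prop}

\section{Proof of Theorem \ref{theomain}}

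Both parts of Theorem \ref{theomain} are obtained by substituting a normal root for the variable $z$ in a Hermitian pencil of size $d$. We prove Theorem \ref{theoroot} in \S \ref{subsectproofroot} and carry out the substitution in \S \ref{subsectproofmain}. Proposition \ref{propci} is deduced in \S \ref{subsectproofci}.

\subsection{Existence of normal roots}
\label{subsectproofroot}

{\bf Proof of Theorem \ref{theoroot}:}

The statement is invariant under linear changes of variables, so we may assume that $q=|x|^2$. Let $\widetilde g$ be the symmetric $d$-linear form with $\widetilde g(x,\dots,x)=g(x)$. The polarization formula
$$\widetilde g(v_1,\dots,v_d)=\frac{1}{2^d\,d!} \sum_{\sigma \in \{\pm1\}^d} \sigma_1 \cdots \sigma_d \ g(\sigma_1v_1+\dots+\sigma_dv_d)$$
shows that $|\widetilde g| \leq \epsilon\, d^d/d!$ on $d$-tuples of basis vectors. Thus $g$ is a combination of the $n^d$ products $x_{i_1} \cdots x_{i_d}$ with coefficients bounded by $\epsilon\, d^d/d!$. In turn,
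$$x_{i_1} \cdots x_{i_d}=\frac{d^d}{2^d\,d!} \sum_{\sigma \in \{\pm1\}^d} \sigma_1 \cdots \sigma_d \Big( \frac{\sigma_1x_{i_1}+\dots+\sigma_dx_{i_d}}{d} \Big)^d,$$
and the linear forms between brackets have square at most $q$. Since $(d^d/d!)^2 \leq \exp(2d) \leq 8^d$, we obtain
$$g=\sum_j \lambda_ja_j^d \quad \text{with} \quad a_j^2 \leq q \quad \text{and} \quad \sum_j |\lambda_j| \leq (8n)^d\epsilon.$$

Choose such an expression with as few terms as possible. Then the $a_j^d$ are linearly independent, by Carath\'eodory's argument. Indeed, given a nontrivial relation $\sum \nu_ja_j^d=0$, the function $s \mapsto \sum|\lambda_j+s\nu_j|$ is affine as long as no coefficient vanishes. Moving $s$ in a direction in which it does not increase eventually cancels a term. There are thus at most $\dim \F_{n,d} \leq m$ terms, and we add zero terms to have exactly $m$.

Finally, $m<2\dim \F_{n,d} \leq 2n^d$, so that
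$$m^{3d}|\lambda_j| \leq (2n^d)^{3d}(8n)^d\epsilon=2^{6d}\,n^{3d^2+d}\,(2n)^{-4d^2} \leq 1.$$
Corollary \ref{corsum} applies and gives a normal root of size $N$. $\square$

\subsection{From normal roots to definite pencils}
\label{subsectproofmain}

\begin{lemma}
\label{lemmafinal}
Let $(q,g)$ be as in Theorem \ref{theoroot}, let $h \in \F_{n,d}$ and let $M$ be a Hermitian pencil of size $d$ on $\R^n \times \C$. Assume that $\det M(x,z)=h(x)$ whenever $|z|^2=q(x)$ and $z^d+\bar z^d=g(x)$. Then there exists a real symmetric pencil $L$ with $\det L=h^r$, such that every eigenvalue of $L(x)$ is an eigenvalue of $M(x,z)$ for some $z$ with $|z|^2=q(x)$. If moreover $M(e,z)$ is positive definite whenever $|z|^2=q(e)$, then $h \in \D^r_{n,d}$.
\end{lemma}

{\bf Proof:}

Let $Z$ be a normal root of $(q,g)$ of size $N$, and let $H=M[Z]$. By Lemma \ref{lemmasubst}, $H(x)$ is unitarily equivalent to a direct sum of $N$ Hermitian matrices $M(x,z)$ with $|z|^2=q(x)$, each of determinant $h(x)$. So $H$ is Hermitian and $\det H=h^N$. Lemma \ref{lemmareal} provides $L$. Under the last assumption, all the summands at $x=e$ are positive definite. Hence $h(e)>0$ and $L(e)$ is positive definite. $\square$\\

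{\bf Proof of Theorem \ref{theomain}:}

For the first part, set $g=\mu_{\ell,q}-h$ and
\begin{equation}
\label{eqjacobi}
M(x,z)=\diag(\ell_1(x),\dots,\ell_d(x))-zU-\bar zU^{-1}.
\end{equation}
By Lemma \ref{lemmacycle}, $\det M(x,z)=h(x)$ whenever $|z|^2=q(x)$ and $z^d+\bar z^d=g(x)$. If $|z|^2=q(e)$, then $\|zU+\bar zU^{-1}\| \leq 2\sqrt{q(e)}<\min_j \ell_j(e)$, so $M(e,z)$ is positive definite. Lemma \ref{lemmafinal} gives $h \in \D^r_{n,d}$. As $q$ is positive definite, the forms $h$ considered here make a neighbourhood of $\mu_{\ell,q}$ in $\F_{n,d}$. Admissible data exist, for instance $q=|x|^2$ and $\ell_j=3t$. So $\D^r_{n,d}$ has nonempty interior.

For the second part, let $h_0=t^\delta\prod_j(t^2-c_j|y|^2)$ be a round form. Set $b_j=c_j/(1+c_j)$ and $\beta=\prod_j(1-b_j)$. The $b_j$ are distinct elements of $]0,1[$, and
$$t^\delta\prod_j(t^2-b_j|x|^2)=\beta h_0(x).$$
For $\kappa \in \R$, consider the real ternary form on $\R \times \C$
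$$p_\kappa(\tau,z)=\tau^\delta\prod_j(\tau^2-b_j|z|^2)-\kappa(z^d+\bar z^d).$$
For $\kappa=0$ and $|z|=1$, it has $d$ simple roots $\tau$, all in $]-1,1[$. We fix $\kappa>0$ so small that this remains true for all $z$ with $|z|=1$. By Theorem \ref{theoHV}, $p_\kappa(\tau,z)=\det(\tau I-A(z))$ for a real symmetric pencil $A$ on $\C$, and $\|A(z)\|<1$ when $|z|=1$. Apply Lemma \ref{lemmafinal} with $q=|x|^2$ and $M(x,z)=tI-A(z)$. It shows that $\beta h_0-\kappa g \in \D^r_{n,d}$ for every $g \in \F_{n,d}$ with $|g| \leq \epsilon|x|^d$. Hence $\beta h_0$, and with it $h_0$, is an interior point. $\square$

\subsection{Complete intersections}
\label{subsectproofci}

We use the following theorem of Atkinson, see Chapter $8$ of \cite{Atk}.

\begin{theo}
\label{theoatk}
For $1 \leq j,k \leq c$, let $A_{jk}$ be an endomorphism of a nonzero finite dimensional complex vector space $E_j$. The endomorphism $\sum_{\sigma \in S_c} \mathrm{sgn}(\sigma)\, A_{1\sigma(1)} \otimes \dots \otimes A_{c\sigma(c)}$ of $E_1 \otimes \dots \otimes E_c$ is singular if and only if there exists $\alpha \in \C^c \setminus \{0\}$ such that $\sum_k \alpha_kA_{jk}$ is singular for every $j$. $\square$
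\end{theo}

{\bf Proof of Proposition \ref{propci}:}

Choose $\eta>0$ with $c!\,((1+2\eta)^c-1)<1$ and set $q=\eta^2|x|^2$. For $1 \leq j \leq c$, let $\mu_j$ be the cycle form of degree $d_j$ associated to $q$ and to $\ell=(x_j,\dots,x_j)$. Let $h_j \in \F_{n,d_j}$ be close to $\mu_j$. Apply Lemma \ref{lemmafinal} in degree $d_j$ to the pencil (\ref{eqjacobi}), with $g=\mu_j-h_j$. We get a real symmetric pencil $L_j$ whose determinant is a power of $h_j$ and which satisfies $\|L_j(x)-x_jI\| \leq 2\eta|x|$. Define
$$\Delta(v_1 \wedge \dots \wedge v_c)=\sum_{\sigma \in S_c} \mathrm{sgn}(\sigma)\, L_1(v_{\sigma(1)}) \otimes \dots \otimes L_c(v_{\sigma(c)}).$$
The right hand side is multilinear and alternating, so this is a real symmetric pencil on $\Lambda^c\R^n$. Since $\|L_j(e_k)-\delta_{jk}I\| \leq 2\eta$, the matrix $\Delta(e_1 \wedge \dots \wedge e_c)$ lies at distance at most $c!\,((1+2\eta)^c-1)<1$ from the identity. It is therefore positive definite.

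By Theorem \ref{theoatk}, for independent $v_1,\dots,v_c \in \C^n$, the determinant of $\Delta(v_1 \wedge \dots \wedge v_c)$ vanishes if and only if the $h_j$ have a common nonzero root in the span of the $v_k$. Outside a proper Zariski closed set of $(h_1,\dots,h_c)$, the variety $X$ is a smooth complete intersection of positive dimension, hence irreducible. Its Chow form is then irreducible and has the same zeros as $\det \Delta$ on the cone over the Grassmannian. The coordinate ring of this cone is factorial, so $\det \Delta$ is a nonzero constant times a power of the Chow form. $\square$

\end{document}
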